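\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem*{mainprop}{Proposition~\ref{mainprop}}
\newtheorem*{mainthm}{Theorem~\ref{main}}
\newtheorem*{johannson}{Johannson's Theorem}
\newtheorem*{nielsen}{Nielsen Realization Theorem}
\newtheorem*{kerekjarto}{Ker\'ekj\'art\'o's Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\genus}{\mathrm{genus}}
\newcommand{\lk}{\mathrm{lk}}
\renewcommand{\refname}{References cited}

\title{A Short Proof of Intrinsic Chirality in 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed, connected, orientable, irreducible 3-manifold. Flapan and Howards found an integer $n_M$ with the following property: a graph without involutions has only chiral embeddings in $M$ as soon as one of its 3-connected minors has genus greater than $n_M$. This paper gives a short proof of their theorem, based on mod $2$ linking numbers. The proof also lowers $n_M$ to $\dim H_1(M,\mathbb{Z}_2)$, which is sharp.
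\end{abstract}

\maketitle

\section{Introduction}

An embedded graph $\Gamma$ in an orientable 3-manifold $M$ is called {\it achiral} when some orientation reversing homeomorphism of $M$ carries $\Gamma$ to itself, and {\it chiral} otherwise. An abstract graph with no achiral embedding in $M$ is {\it intrinsically chiral} in $M$. Flapan \cite{Fl} showed that a non-planar graph is intrinsically chiral in $S^3$ unless it has an automorphism of order $2$.

Flapan and Howards extended this result to other manifolds, with large genus in place of non-planarity. Following them, we give a closed connected surface $F$, orientable or not, the {\it genus} $\frac12\dim H_1(F,\mathbb{Z}_2)$, and we give a graph the least genus of a surface containing it. Write
$$d_M=\dim H_1(M,\mathbb{Z}_2),$$
and let $N_M$ be the larger of $2$ and the maximal number of disjoint, non-parallel, incompressible tori in $M$.

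\begin{theorem}\label{FH}\cite{FH}
Let $M$ be a closed, connected, orientable, irreducible 3-manifold, and let $\gamma$ be a graph without automorphisms of order $2$. If some 3-connected minor of $\gamma$ has genus greater than $n_M=d_M+N_M$, then $\gamma$ is intrinsically chiral in $M$.
\end{theorem}

Our purpose is to give a simpler proof. It shows that the term $N_M$ can be dropped.

\begin{theorem}\label{main}
Let $M$ be a closed, connected, orientable, irreducible 3-manifold, and let $\gamma$ be a graph without automorphisms of order $2$. If some 3-connected minor of $\gamma$ has genus greater than $d_M$, then $\gamma$ is intrinsically chiral in $M$.
\end{theorem}

The proof in \cite{FH} turns an orientation reversing homeomorphism of $M$ into an involution of a new closed manifold. This takes two characteristic decompositions, Thurston's hyperbolization theorem, Mostow rigidity, Waldhausen's isotopy theorem, and equivariant Dehn fillings chosen to control homology. The genus is then bounded by Kobayashi's inequality for involutions \cite{Ko}. Flapan and Yu \cite{FY} later applied the same method to other symmetries.

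The new point here is that no global involution is needed. If a homeomorphism acts as a reflection along a ribbon surface containing the graph, then a one-line computation of linking numbers bounds the genus, however the homeomorphism behaves elsewhere. To find the ribbon we only have to understand the homeomorphism on a sphere around each vertex. For this we quote Johannson's 1979 theorem on mapping class groups of Haken manifolds, together with two classical facts about surfaces. Johannson's theorem comes from the characteristic submanifold theory that \cite{FH} also uses, and it does not depend on hyperbolization.

Several ingredients come from earlier work. From \cite{FH} we take the reduction to a minor whose vertices are all fixed, the passage to $S^3$ when the graph lies in a ball, and the idea of exploiting 3-connectivity by capping off annuli. Cho and Koda \cite{CK} applied Johannson's boundary patterns to the exteriors of graphs in $S^3$, and McCullough \cite{Mc} used Johannson's theorem to study homeomorphisms on the boundary of a 3-manifold. Parity obstructions to achirality in $S^3$ go back to Simon \cite{Si}; see also Jiang and Wang \cite{JW}.

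As in \cite{FH}, graphs are finite and connected, without loops or multiple edges. A graph is {\it 3-connected} if it has at least four vertices and stays connected when any one or two of them are deleted. Embedded graphs are piecewise smooth, and their symmetries are smooth except possibly at the vertices.

Section 2 contains the linking number argument. In Section 3 we deduce Theorem~\ref{main} from a proposition that supplies the ribbon, and Section 4 proves that proposition.

\section{Mirrors}

In this section all chains and homology groups have coefficients in $\mathbb{Z}_2$.

\begin{definition}
A compact connected surface $R$ in a 3-manifold $M$ is a {\it mirror} if there is a homeomorphism $h$ of $M$ such that, around each interior point of $R$, there are coordinates in which $R$ is the plane $z=0$ and $h(x,y,z)=(x,y,-z)$.
\end{definition}

The surface $R$ may have boundary and may be one-sided, and $h$ may have infinite order.

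\begin{prop}\label{mirror}
If a graph $\lambda$ embeds in a mirror in a closed 3-manifold $M$, then $\genus(\lambda)\leq d_M$.
\end{prop}

\begin{proof}
Disjoint null-homologous 1-cycles $a$ and $b$ in $M$ have a linking number $\lk(a,b)\in\mathbb{Z}_2$, namely the intersection number of $b$ with a 2-chain bounded by $a$. The choice of chain does not matter, because $b$ has intersection number zero with every 2-cycle. Hence $\lk$ is additive and is preserved by every homeomorphism of $M$.

Let $R$ be the mirror, let $h$ be its homeomorphism, and let $K$ be the kernel of $H_1(R)\to H_1(M)$. Represent two elements of $K$ by closed curves $a$ and $b$ in general position in the interior of $R$, crossing each other in $k$ points. We claim that $k$ is even.

At each crossing, replace a short arc of $b$ by a small semicircle which leaves $R$ and passes over $a$. The resulting curve $b'$ is homotopic to $b$ and disjoint from $a$. The curve $h(b')$ differs from $b'$ only in that its semicircles pass under $a$. Thus the cycle $b'+h(b')$ consists of $k$ small circles, each linking $a$ once. Since $h(a)=a$, we have
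$$k\equiv\lk(a,b')+\lk(a,h(b'))=\lk(a,b')+\lk(h(a),h(b'))\equiv 0 \pmod 2.$$

Now attach disks to $\partial R$ to form an abstract closed surface $F$. The map $H_1(R)\to H_1(F)$ is onto, so the image $L$ of $K$ has codimension at most $d_M$. The intersection form of $F$ is non-degenerate, and by the claim it vanishes on $L$. Hence $\dim L\leq\frac12\dim H_1(F)$, and
\[\genus(\lambda)\leq\tfrac12\dim H_1(F)\leq \dim H_1(F)-\dim L\leq d_M.\qedhere\]
\end{proof}

\section{Intrinsic Chirality}

It is convenient to replace embedded graphs by their neighborhoods.

\begin{definition}
A {\it thickening} of a graph $\lambda$ in $M$ is a handlebody $N\subseteq M$ made of a 0-handle $N(v)$ for each vertex $v$, and a 1-handle $N(e)$ joining $N(v)$ to $N(w)$ for each edge $e=vw$.
\end{definition}

\begin{mainprop}
Let $N$ be a thickening of a 3-connected graph $\lambda$ in a closed, connected, orientable, irreducible 3-manifold $M$. Suppose that an orientation reversing homeomorphism $g$ of $M$ takes each handle of $N$ to itself. Then $\lambda$ embeds in a mirror in $M$ or in $S^3$.
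\end{mainprop}

We postpone the proof to Section 4, and first derive the main result.

\begin{mainthm}
Let $M$ be a closed, connected, orientable, irreducible 3-manifold, and let $\gamma$ be a graph without automorphisms of order $2$. If some 3-connected minor of $\gamma$ has genus greater than $d_M$, then $\gamma$ is intrinsically chiral in $M$.
\end{mainthm}

\begin{proof}
Suppose that an orientation reversing homeomorphism $f$ of $M$ preserves an embedding $\Gamma$ of $\gamma$. The automorphism induced by $f$ has odd order $q$, since otherwise one of its powers would have order $2$. So $g=f^q$ reverses orientation and takes each vertex, and hence each edge, to itself. By the uniqueness of regular neighborhoods, after an isotopy $g$ preserves each handle of a thickening of $\gamma$ around $\Gamma$.

Let $\lambda$ be any 3-connected minor of $\gamma$. Its vertices correspond to disjoint trees in $\gamma$, and its edges correspond to edges of $\gamma$ joining these trees. The handles belonging to one tree form a ball. These balls, together with the 1-handles of the joining edges, are a thickening of $\lambda$ whose handles are all preserved by $g$. By Proposition~\ref{mainprop}, $\lambda$ embeds in a mirror in $M$ or in $S^3$. As $d_{S^3}=0$, Proposition~\ref{mirror} gives $\genus(\lambda)\leq d_M$ in both cases. This contradicts the hypothesis.
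\end{proof}

\begin{remark}
The bound is sharp for every value $d\geq 1$ of $d_M$. Indeed, \cite[Proposition 1]{FH} provides a manifold $M$ as above with $d_M=d$, and an orientation reversing involution fixing a closed orientable surface $S$ of genus $d$ pointwise. The 1-skeleton of a triangulation of $S$ is 3-connected, and has genus $d$ by Euler's formula. Attach to its vertices, within $S$, pendant paths of distinct positive lengths. The result is an achiral graph with no non-trivial automorphism and with a 3-connected minor of genus $d_M$.
\end{remark}

\section{Proof of Proposition~\ref{mainprop}}

We first state the three results that we quote. We need only a special kind of boundary pattern; the general definitions are reviewed in \cite[Section 2]{HM}.

\begin{definition}
Let $X$ be a compact 3-manifold, and let $J$ be a finite union of disjoint circles in $\partial X$. The closures of the components of $\partial X-J$ are called {\it faces}. We call $J$ a {\it boundary pattern} if each of its circles lies on two different faces. The pattern is {\it useful} if, for every properly embedded disk $\Delta\subseteq X$ whose boundary crosses $J$ at most three times, $\partial\Delta$ bounds a disk in $\partial X$ which misses $J$ or meets it in a single arc.
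\end{definition}

A {\it Dehn twist} about a properly embedded annulus or torus $A=S^1\times C$, where $C$ is an interval or a circle, is given by $(z,s,t)\mapsto(e^{2\pi it}z,s,t)$ on a product neighborhood $A\times[0,1]$ and by the identity elsewhere. A twist about a torus is the identity on $\partial X$. A twist about an annulus restricts on $\partial X$ to Dehn twists about the two curves of $\partial A$. For $X$ oriented, one of these is right handed and the other is left handed, because the two annuli of $\partial A\times[0,1]$ have opposite boundary orientations in the coordinates $(z,t)$.

\begin{johannson}\cite[Corollary 27.6]{Jo}
Let $X$ be a compact, connected, orientable, irreducible 3-manifold, other than a ball, with non-empty boundary and a useful boundary pattern $J$. Consider the group of homeomorphisms of $(X,J)$, up to isotopy preserving $J$. The Dehn twists about essential tori and about essential annuli disjoint from $J$ generate a subgroup of finite index.
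\end{johannson}

We will not use the fact that these tori and annuli are essential. In what follows, isotopies of a surface are allowed to move points along its boundary unless we say otherwise.

\begin{nielsen}\cite{Ni}, \cite{Ke}
Let $P$ be a compact, connected, orientable surface with $\chi(P)<0$, and let $\varphi$ be a homeomorphism of $P$, possibly orientation reversing. If a positive power of $\varphi$ is isotopic to the identity, then $\varphi$ is isotopic to a homeomorphism of finite order.
\end{nielsen}

\begin{kerekjarto}{\rm (see \cite{CoK})}
Every finite order homeomorphism of $S^2$ is conjugate to an orthogonal map. In particular, if it reverses orientation and has a fixed point, then it is conjugate to the reflection in the equator.
\end{kerekjarto}

\begin{prop}\label{mainprop}
Let $N$ be a thickening of a 3-connected graph $\lambda$ in a closed, connected, orientable, irreducible 3-manifold $M$. Suppose that an orientation reversing homeomorphism $g$ of $M$ takes each handle of $N$ to itself. Then $\lambda$ embeds in a mirror in $M$ or in $S^3$.
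\end{prop}

\begin{proof}
Let $X=\mathrm{cl}(M-N)$, and let $J$ be the union of the boundaries of the attaching disks of the 1-handles. Then $J$ is a boundary pattern. Its faces are the annuli $A_e=N(e)\cap X$ and the spheres with holes $P_v=N(v)\cap X$. The holes of $P_v$ correspond to the edges at $v$, so there are at least three. Each face and each circle of $J$ is preserved by $g$.

\medskip
\noindent{\bf Step 1: We reduce to the case where $X$ is irreducible.}
\medskip

Suppose that a sphere $S\subseteq X$ bounds no ball in $X$. It bounds a ball $B$ in $M$, and $B$ must contain $N$. Regard $B$ also as a ball in $S^3$. The exterior $X_0$ of $N$ in $S^3$ is irreducible, because $N$ is connected. So $S$ cuts $X$ into two once punctured irreducible manifolds, namely $M$ and $X_0$ each with an open ball removed. In either piece, every properly embedded disk with boundary on $S$ is parallel into $S$, and every sphere either bounds a ball or is parallel to $S$.

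We can therefore push innermost disks of $g(S)$ across $S$ until the two spheres are disjoint. Then $g(S)$, which bounds no ball in $X$, is parallel to $S$. Thus, after an isotopy supported in the interior of $X$, we have $g(S)=S$ and hence $g(B)=B$. Extend $g|B$ over $S^3$ by coning, and replace $M$ by $S^3$ and $X$ by $X_0$.

\medskip
\noindent{\bf Step 2: We show that the pattern $J$ is useful.}
\medskip

This step and the next rest on the same observation. Every sphere in $M$ separates, so no loop crosses a sphere exactly once. On the other hand, any two edges $vx$ and $vy$ lie on a cycle of $\lambda$, and this cycle can be chosen to avoid any given vertex $w\notin\{v,x,y\}$, since $\lambda-\{v,w\}$ is connected. We view such a cycle as a loop in the interior of $N$ running through the corresponding handles.

Let $\Delta$ be a properly embedded disk in $X$ whose boundary crosses $J$ at most three times. Vertex faces and edge faces alternate along $\partial\Delta$, so the number of crossings is $0$ or $2$. Hence $\partial\Delta\subseteq P_v\cup A_e$ for some vertex $v$ and some edge $e$ at $v$. The surface $P_v\cup A_e$ is again a sphere with one hole for each edge at $v$. Cap off $\Delta$ with a properly embedded disk in the ball $N(v)\cup N(e)$ to get a sphere. If there were holes on both sides of $\partial \Delta$, then a cycle through one edge from each side would cross this sphere once. So $\partial\Delta$ bounds a disk in $P_v\cup A_e$. That disk cannot contain the whole of the essential circle $P_v\cap A_e$, and therefore it misses $J$ or meets it in one arc.

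\medskip
\noindent{\bf Step 3: We show that a positive power of $g|P_v$ is isotopic to the identity, for every vertex $v$.}
\medskip

By Johannson's Theorem, a positive power of $g|X$ is isotopic, preserving $J$, to a product of Dehn twists about tori and about annuli disjoint from $J$. So it is enough to show that the twist about such an annulus $A$ restricts on $P_v$ to a map isotopic to the identity.

Write $\partial A=c\cup c'$. A twist of $P_v$ about a curve with at most one hole on some side is isotopic to the identity. We may thus assume that $c$ lies in $P_v$ and has at least two holes on each side. Cap off $c$ and $c'$ with disjoint disks $D$ and $D'$, each properly embedded in a handle, to get a sphere $A\cup D\cup D'$.

Suppose that $c'$ is not in $P_v$. Then there is a vertex $w\neq v$ such that $D'$ lies in $N(w)$ or in a 1-handle attached to $N(w)$. At most one edge joins $v$ to $w$, so on each side of $c$ we can pick an edge at $v$ which does not end at $w$. A cycle through these two edges which avoids $w$ crosses $D$ once and misses $D'$. This is impossible.

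Hence $c'\subseteq P_v$, and $D\cup D'$ cuts $N(v)$ into three balls. A 1-handle is attached to the ball which meets $D$ but not $D'$. If a 1-handle were also attached to the middle ball, then a cycle through these two handles would again cross $D$ once and miss $D'$. So there are no holes between $c$ and $c'$. That is, the two curves are parallel in $P_v$, and the oppositely handed twists about them cancel.

\medskip
\noindent{\bf Step 4: We replace $g|N$ by a reflection whose fixed surface contains a copy of $\lambda$.}
\medskip

An isotopy of $\partial X$ extends over a collar in $X$, so we are free to change $g|\partial X$ by isotopies preserving $J$. By Step 3 and the Nielsen Realization Theorem, we may assume that each $g|P_v$ has finite order. This map reverses the orientation of $P_v$ and preserves each boundary circle, so it reflects each of these circles. Extend it over the attaching disks by coning. By Ker\'ekj\'art\'o's Theorem, the result is a reflection of the sphere $\partial N(v)$. Coning once more gives a reflection of the ball $N(v)$, whose fixed disk $R_v$ meets each attaching disk in a diameter.

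Next consider an edge $e$, and let $\mathbb{D}\subseteq\mathbb{C}$ be the unit disk. Choose coordinates $N(e)=\mathbb{D}\times[0,1]$ in which the reflections of the two ends are both $z\mapsto\bar z$. A homeomorphism of an annulus which fixes the boundary pointwise is isotopic, relative to the boundary, to a power of the Dehn twist. So after an isotopy relative to $\partial A_e$, the map $g|A_e$ is
$$(z,t)\mapsto(e^{2\pi ikt}\,\bar z,\;t)$$
for some integer $k$. The same formula defines a reflection of all of $N(e)$. Its fixed set is the band
$$R_e=\{(se^{\pi ikt},t): -1\leq s\leq 1,\ 0\leq t\leq 1\},$$
which joins the fixed diameters of the two ends.

These reflections of the handles agree with one another on the attaching disks, and agree with $g$ on $\partial X$. Together with $g|X$, they define a homeomorphism $h$ of $M$. The disks $R_v$ and the bands $R_e$ form a compact connected surface $R$, and $h$ is a reflection in $R$ near each of its interior points. Thus $R$ is a mirror. Placing a vertex in each disk and running an edge along each band embeds $\lambda$ in $R$.
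\end{proof}

\end{document}
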